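# Absence of a Dielectric Phase in Coulomb Matter at Positive Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study classical point nuclei and Schrödinger electrons with Coulomb interactions, in grand canonical equilibrium. We prove that this system is never a dielectric at positive temperature. An external charge which varies on a large scale $L$ and has a potential of order one would have a positive self-energy of order $L$ in any medium with a finite dielectric constant. We show that there is no such term, for all temperatures and chemical potentials, without any assumption on the correlations.

In our trial state the screening charge is carried by nuclei lying in large cavities. The main ingredient is a bound on the electrons in such a cavity which is independent of the matter outside.

**Contents.** Introduction. 1. Preliminaries. 2. Screening of a macroscopic charge. 3. Proofs. Appendix A. Adding a fermion without exchange.

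## Introduction

It is generally believed that matter in equilibrium at positive temperature is a conductor. However strongly the electrons are bound, a small fraction of the atoms should be ionized, and the free charges should screen any field which varies slowly enough. In linear response this is the perfect screening condition of Stillinger and Lovett [18].

Few results of this kind are rigorous. Debye screening was proved for dilute classical systems by Brydges and Federbush [2] and by Imbrie [13]. For quantum systems, perfect screening has been derived from clustering assumptions, or term by term in Mayer series; see Martin [16] and Ballenegger and Martin [1], who describe the quantum plasma as formally always conducting. Brydges and Martin [3, Section I.A] list two related open questions: whether dielectric phases made of true atomic dipoles exist, and whether macroscopic electrostatics is compatible with the statistical mechanics of quantum charges.

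The picture is clearer in reduced Hartree–Fock theory. An insulating crystal has a finite dielectric constant at zero temperature (Cancès and Lewin [4]), whereas small defects are totally screened at positive temperature (Levitt [14]). On the other hand, the two-dimensional lattice Coulomb gas does have a non-screening phase at positive temperature (Fröhlich and Spencer [8]).

Here we treat quantum electrons and movable classical nuclei in three dimensions, with no cut-off. Let $F_L(\sigma)$ be the free energy in a container of size $L$, in the presence of an external charge $\sigma$. For $\tau_L=L^{-2}\tau(\cdot/L)$, a medium with dielectric constant $\varepsilon$ would give
$$F_L(\tau_L)+F_L(-\tau_L)-2F_L(0)\simeq \frac{c(\tau)}{\varepsilon}\,L,\qquad c(\tau)>0 .$$
We prove that the left side is at most $o(L)$, for all temperatures and chemical potentials. To our knowledge, a dielectric phase had not been excluded before for a many-body system of electrons and nuclei.

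The quantity in question is much smaller than the surface energy, so the existence of the thermodynamic limit [15, 12] says nothing about it. The results of Lieb and Lebowitz [15] and of Graf and Schenker [11] on systems with a net charge concern charges of order $L^2$, which would cause the breakdown of an insulator as well.

For classical particles, one can bound the response from below by inserting and removing particles, as in Ginibre's estimate on the compressibility [9]. In our case each insertion makes the electrons relax, and we have no control on how far this relaxation extends. We therefore freeze the electrons and look for places where freezing costs almost nothing. This takes three estimates.

* A ball of radius $\ell$ is free of nuclei with probability about $e^{-C\ell^3}$ or more. We show this by a sliding argument in the spirit of Conlon, Lieb and Yau [5] and of Graf and Schenker [10], using the localization theory of Hainzl, Lewin and Solovej [12].
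* Well separated nuclei in such a cavity are ionized, whatever happens outside. The proof is a fermionic version of isotropic averaging, a method developed for classical gases by Thoma [19] and related to an earlier argument of Lieb.
* When nuclei are added to the cavity along a random walk, the relaxation energy per step is small on average. Otherwise the potential would decrease so fast that some configurations would have probability larger than one.

Section 1 collects the known inequalities that we use. Section 2 states the theorem and derives it from three propositions and a lemma, whose proofs are in Section 3. The appendix constructs the insertion map needed for the electrons.

## 1. Preliminaries

### 1.1 Stability of matter

**Notation.** Let $\Lambda\subset\mathbb R^3$ be bounded and open. A configuration of nuclei, all of charge $Z>0$, is a finite set $X\subset\Lambda$ of cardinality $|X|$. We integrate over configurations with $dX=\sum_{n\ge0}dR_1\cdots dR_n/n!$.

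The electrons have charge $-1$ and live in the fermionic Fock space over $L^2(\Lambda)$. We omit their spin. We write $\mathcal T=\sum_j(-\Delta_j)$ for the Dirichlet kinetic energy, $\mathcal N$ for the number of electrons, and $\mathcal N(A)$ for their number in a set $A$. For a pair potential $w$, let
$$\mathbb V[w]=\sum_{a<a'}e_ae_{a'}\,w(x_a-x_{a'}),$$
where $a$ runs over all nuclei and electrons, with charges $e_a$ and positions $x_a$. Finally, $\nu_s$ is the uniform probability density on the ball $B(0,s)$.

**Theorem 1 (Stability of matter).** *For every $\lambda>0$, every $\Lambda$ and every $X\subset\Lambda$,*
$$\lambda\mathcal T+\mathbb V[|x|^{-1}]\ge-C_\lambda|\Lambda|,\tag{1}$$
$$\mathcal T+\mathbb V[e^{-|x|}|x|^{-1}]\ge-C(\mathcal N+|X|).\tag{2}$$
*The constants depend only on $Z$ and $\lambda$.*

Inequality (1) goes back to Dyson and Lenard [6]; see [12, Theorem 3] for this form. Inequality (2) is [5, Theorem A.1].

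### 1.2 Localization and entropy

A *state* $\omega$ is given by operators $\varrho(X)\ge0$ on Fock space with $\int\operatorname{tr}\varrho(X)\,dX=1$. Its entropy is $S(\omega)=-\int\operatorname{tr}\varrho\log\varrho\,dX$. The variational principle for ideal gases gives, for $\beta,\lambda>0$ and $m\in\mathbb R$,
$$\beta^{-1}S(\omega)\le\omega\big(\lambda\mathcal T-m\mathcal N-m|X|\big)+C_{\beta,\lambda,m}|\Lambda|.\tag{3}$$

For a function $0\le\vartheta\le1$, the localized state $\omega_\vartheta$ is obtained by keeping each particle with probability $\vartheta(x)^2$. The electronic $k$-body density matrices become $\vartheta^{\otimes k}\gamma^{(k)}\vartheta^{\otimes k}$, and all correlation functions are multiplied by $\prod_a\vartheta(x_a)^2$. We use the following result of [12, Appendix A].

**Theorem 2 (Subadditivity).** *If $\vartheta^2+\vartheta'^2=1$ and $\omega$ has finite entropy, then*
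$$S(\omega)\le S(\omega_\vartheta)+S(\omega_{\vartheta'}).\tag{4}$$

### 1.3 The energy–entropy inequality

Let $H$ have eigenpairs $(E_m,\Psi_m)$, and let $\omega$ be its Gibbs state, with weights $w_m\propto e^{-\beta E_m}$. For a bounded operator $A$ preserving the form domain, put
$$\omega(A^*[H,A])=\sum_mw_m\big(\langle A\Psi_m,HA\Psi_m\rangle-E_m\|A\Psi_m\|^2\big).$$
Then, for every $t\in\mathbb R$,
$$\beta\,\omega(A^*[H,A])\ge t\,\omega(A^*A)-e^t\,\omega(AA^*).\tag{5}$$
This is a form of the inequality of Sewell [17] and of Fannes and Verbeure [7]. To prove it, expand $A\Psi_m$ in the basis $(\Psi_n)$ and use $u\ge t-e^{t-u}$ with $u=\beta(E_n-E_m)$.

## 2. Screening of a macroscopic charge

### 2.1 The model and the main result

Fix a bounded open set $\Omega\subset\mathbb R^3$, an inverse temperature $\beta>0$ and chemical potentials $\mu_e,\mu_n\in\mathbb R$. The container is $\Omega_L=L\Omega$. For a charge density $f$, let $V_f=f*|x|^{-1}$ and $D(f)=\frac12\int fV_f$. The Hamiltonian in the presence of an external charge $\sigma$ is
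$$H_X^\sigma=\mathcal T+\mathbb V[|x|^{-1}]+\sum_ae_aV_\sigma(x_a)+D(\sigma)-\mu_e\mathcal N-\mu_n|X| .$$
The electronic free energy is $W_\sigma(X)=-\beta^{-1}\log\operatorname{tr}e^{-\beta H_X^\sigma}$, and the total free energy is
$$\boxed{F_L(\sigma)=-\frac1\beta\log\int e^{-\beta W_\sigma(X)}\,dX .}$$

Let $\omega$ be the corresponding Gibbs state, and let $\mathbb E$ be the expectation with respect to the law of $X$. Given $X$, the electrons are in the Gibbs state $\omega_X$ of $H_X^\sigma$, with density $\rho_X$. The total electric potential given $X$, and its mean, are
$$U_X(x)=V_\sigma(x)+\sum_{R\in X\setminus\{x\}}\frac Z{|x-R|}-V_{\rho_X}(x),\qquad \overline U_\sigma=\mathbb E\,U_X .$$
For $f$ defined on $\Omega$ we set $f_L=L^{-2}f(\cdot/L)$. Then $V_{f_L}=V_f(\cdot/L)$ and $D(f_L)=L\,D(f)$.

**Theorem 3 (Absence of a dielectric phase).** *Let $\sigma$ and $\tau$ be bounded real functions with compact support in $\Omega$. There is a constant $C$ such that, for all large $L$,*
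$$F_L(\sigma_L+\tau_L)\le F_L(\sigma_L)+\int\tau_L\,\overline U_{\sigma_L}+\frac{CL}{(\log L)^{1/24}}.\tag{6}$$

**Corollary 4.** *Under the same assumptions,*
$$\limsup_{L\to\infty}\frac{F_L(\sigma_L+\tau_L)+F_L(\sigma_L-\tau_L)-2F_L(\sigma_L)}L\le0,\tag{7}$$
$$\limsup_{L\to\infty}\frac1L\int\tau_L\big(\overline U_{\sigma_L+\tau_L}-\overline U_{\sigma_L}\big)\le0.\tag{8}$$

*Proof.* For (7), add (6) for the pairs $(\sigma,\tau)$ and $(\sigma,-\tau)$. For (8), add (6) for $(\sigma,\tau)$ and $(\sigma+\tau,-\tau)$. ∎

**Remark 1.** In a dielectric with bounded permittivity $\varepsilon(x)\ge1$, the charge $\tau$ changes the potential by a solution of $-\operatorname{div}(\varepsilon\nabla u)=4\pi\tau$. Both (7) and (8) would then converge to $(4\pi)^{-1}\int\varepsilon|\nabla u|^2$. This is positive for $\tau\ne0$, whether the wall is insulating or grounded. Hence no finite dielectric constant is possible. Since $\tau$ may be arbitrarily small, this is not a breakdown effect.

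**Remark 2.** The inequalities are one-sided. A grounded conductor gives zero in (7) and (8), and we do not exclude a negative limit, that is, overscreening. We also take $L\to\infty$ at fixed $\tau$. The Stillinger–Lovett identity, in which $\tau\to0$ first, is not proved here.

**Remark 3.** We use in an essential way that the nuclei are classical, so that conditioning on a cavity costs no kinetic energy. Quantum nuclei are not covered.

### 2.2 Proof of Theorem 3

From now on we write $\sigma,\tau$ for $\sigma_L,\tau_L$. Thus
$$\|\sigma\|_\infty+\|\tau\|_\infty\le CL^{-2},\qquad\|V_\sigma\|_\infty\le C .$$
All Gibbs states are taken with the external charge $\sigma$. Let $b$ be a large integer and $\ell=b^6$, with $\ell^4\le\log L$. Constants $C$ do not depend on $L$ or $b$. At fixed $L$, the expectations and entropies below are finite by (1) and (3), also after conditioning on part of $X$.

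We use several times the Peierls–Bogoliubov inequality, which amounts to freezing the electrons:
$$W_{\sigma'}(\widetilde X)\le W_\sigma(X)+\omega_X\big(H^{\sigma'}_{\widetilde X}-H^\sigma_X\big).\tag{9}$$

#### Step 1. Cavities.

Let $z_1,\dots,z_n$ be the points of a translate of $4\ell\mathbb Z^3$ at distance less than $2\ell$ from $\Omega_L$. Let $Q_i$ be the cube of side $4\ell$ centered at $z_i$, and put
$$B_i=B(z_i,\ell),\qquad Y_i=X\cap B_i,\qquad Y_{<i}=(Y_1,\dots,Y_{i-1}).$$
Let $p_i$ be the conditional density of $Y_i$ given $Y_{<i}$, and let $g_i=-\beta^{-1}\log p_i$. In particular, $p_i(\emptyset)$ is the conditional probability that $B_i$ contains no nucleus, and $g_i(\emptyset)\ge0$.

**Proposition 5 (Cost of a cavity).** *The translate can be chosen so that $\sum_i\mathbb E\,g_i(\emptyset)\le CL^3$.*

The proof is in Section 3.1. We call $i$ *good* if $g_i(\emptyset)\le\ell^4$; this depends only on $Y_{<i}$. By Markov's inequality,
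$$\mathbb E\,\#\{i\text{ not good}\}\le CL^3\ell^{-4}.\tag{10}$$

#### Step 2. Electrons in a cavity.

**Proposition 6 (Ionization).** *Fix $c_0>0$ and let $b\ge\max(1,1/c_0)$. Assume that $B(z,10b^{3/2})\subset\Omega_L$ and that the nuclei of $X$ in this ball are at mutual distance at least $c_0b$. Then*
$$\int_{B(z,b)}\frac{\rho_X(x)}{|x-z|}\,dx\le\frac Cb.\tag{11}$$
*If in addition $\operatorname{dist}(z,X)\ge1$, then*
$$U_X(z)\le C.\tag{12}$$
*The constant does not depend on $X$.*

The point $z$ in (11) may be a nucleus, and nothing is assumed outside the ball. The proof is in Section 3.2.

#### Step 3. An almost reversible insertion.

For $Y\subset B_i$ and $x\in B_i$, let
$$\phi_i(Y,x)=Z\,\mathbb E\big[U_X(x)\mid Y_{<i},\,Y_i=Y\big]-\mu_n .$$
If $Y'\subset B_i$ is disjoint from $Y$, the ratio $p_i(Y\cup Y')/p_i(Y)$ is the conditional expectation of $e^{-\beta(W_\sigma(X\cup Y')-W_\sigma(X))}$. Jensen's inequality and (9) give
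$$g_i(Y\cup Y')\le g_i(Y)+\sum_{y\in Y'}\phi_i(Y,y)+\sum_{\{y,y'\}\subset Y'}\frac{Z^2}{|y-y'|}.\tag{13}$$
The same argument applies to the removal of a nucleus. Writing $Y+x=Y\cup\{x\}$, we get
$$\phi_i(Y+x,x)\le g_i(Y+x)-g_i(Y)\le\phi_i(Y,x).\tag{14}$$
The loss due to freezing is therefore at most the *defect*
$$\mathfrak d_i(Y,x)=\phi_i(Y,x)-\phi_i(Y+x,x)\ge0 .$$

**Proposition 7 (Small defect).** *There is a deterministic probability measure $\kappa_i$ on pairs $(Y,x)$, with $Y\subset B_i$ and $x\in B(z_i,\ell/2)$, under which $Y$ and $Y+x$ have densities $\kappa_i^-$ and $\kappa_i^+$. If $B_i\subset\Omega_L$ and $i$ is good, then*
$$\kappa_i^\pm\le e^{C_1\ell^4}p_i,\qquad\int\mathfrak d_i\,d\kappa_i\le\frac Cb,\tag{15}$$
*where $C_1\ge1$ is independent of $L$ and $b$.*

This is proved in Section 3.3.

#### Step 4. The trial state.

Choose $b$ to be the largest integer with $e^{C_1\ell^4}\le L^{1/2}$. Then $b\ge c(\log L)^{1/24}$. Define
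$$t_i=-Z^{-1}\int_{Q_i}\tau\quad\text{if $i$ is good},\qquad t_i=0\quad\text{otherwise}.$$
For large $L$, the cubes meeting the support of $\tau$ lie in $\Omega_L$ and are among the $Q_i$. Moreover
$$|t_i|\le C\ell^3L^{-2},\qquad\sum_i|t_i|\le CL.\tag{16}$$

Given $X$, we modify the configurations $Y_i$ independently of each other.

* If $t_i>0$, with probability $t_i\kappa_i^-(Y_i)/p_i(Y_i)$ we add a nucleus $y_i$, drawn from $\kappa_i$ conditioned on $Y=Y_i$.
* If $t_i<0$, with probability $|t_i|\kappa_i^+(Y_i)/p_i(Y_i)$ we remove a nucleus $y_i$, drawn from $\kappa_i$ conditioned on $Y+x=Y_i$.

These probabilities are at most one by (15) and (16). Let $\epsilon_i\in\{0,\pm1\}$ be the change of $|Y_i|$. Call the new configurations $\widetilde Y_i$ and $\widetilde X$. Given $Y_{<i}$, the density of $\widetilde Y_i$ is
$$\widetilde p_i=p_i+t_i(\kappa_i^+-\kappa_i^-).$$

*Entropy.* Let $S$ denote here the classical entropy with respect to $dX$, and let $X^{\rm out}=X\setminus\bigcup_iB_i$. Conditioning lowers the entropy. Hence
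$$S(\widetilde Y_i\mid\widetilde Y_{<i})\ge S(\widetilde Y_i\mid Y_{<i},\widetilde Y_{<i})=S(\widetilde Y_i\mid Y_{<i}),$$
and in the same way $S(X^{\rm out}\mid\widetilde Y_1,\dots,\widetilde Y_n)\ge S(X^{\rm out}\mid Y_1,\dots,Y_n)$. By the chain rule,
$$S(\widetilde X)-S(X)\ge\sum_i\mathbb E\big[S(\widetilde p_i)-S(p_i)\big].$$
We have
$$S(\widetilde p_i)-S(p_i)=\beta t_i\int\big(g_i(Y+x)-g_i(Y)\big)\,d\kappa_i-\int\widetilde p_i\log\frac{\widetilde p_i}{p_i}.$$
The last integral is at most $\int(\widetilde p_i-p_i)^2/p_i\le2L^{1/2}t_i^2$. By (16), these errors add up to at most $C$.

*Energy.* Inequality (9) gives
$$W_{\sigma+\tau}(\widetilde X)\le W_\sigma(X)+\int\tau U_X+\sum_i\epsilon_i\big(ZU_X(y_i)-\mu_n\big)+\mathcal Q,$$
where
$$\mathcal Q=D(\tau)+Z\sum_i\epsilon_iV_\tau(y_i)+\sum_{i<j}\frac{Z^2\epsilon_i\epsilon_j}{|y_i-y_j|}.$$
Given $Y_{<i}$, the expectation of $\epsilon_i(ZU_X(y_i)-\mu_n)$ equals $t_i\int\phi_i(Y,x)\,d\kappa_i$ if $t_i>0$. It equals $t_i\int\phi_i(Y+x,x)\,d\kappa_i$ if $t_i<0$. In both cases, by (14) and (15), it is at most
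$$t_i\int\big(g_i(Y+x)-g_i(Y)\big)\,d\kappa_i+\frac{C|t_i|}b .$$
The first term is compensated by the gain in entropy. The remaining term $\mathcal Q$ is estimated in Section 3.4.

**Lemma 8 (Residual Coulomb energy).** *We have $\mathbb E\,\mathcal Q\le CL/\ell$.*

By the Gibbs variational principle,
$$F_L(\sigma+\tau)\le\mathbb E\,W_{\sigma+\tau}(\widetilde X)-\beta^{-1}S(\widetilde X),\qquad F_L(\sigma)=\mathbb E\,W_\sigma(X)-\beta^{-1}S(X).$$
Collecting our estimates, we obtain
$$F_L(\sigma+\tau)\le F_L(\sigma)+\int\tau\,\overline U_\sigma+\frac{CL}b+\frac{CL}\ell+C,$$
which proves (6). ∎

## 3. Proofs

### 3.1 Proof of Proposition 5: the cost of a cavity

**Step 1. A priori bounds.** The vacuum gives $F_L(\sigma)\le D(\sigma)$. Using (1) and (3) with $\lambda=1/4$ and $m$ large, we get
$$\omega(\mathcal T+\mathcal N+|X|)\le CL^3,\qquad\big|\omega(\mathbb V[|x|^{-1}])\big|\le CL^3.\tag{17}$$

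**Step 2. Emptying one ball.** Fix smooth radial functions with $\vartheta^2+\vartheta'^2=1$, such that $\vartheta=0$ on $B(0,1)$ and $\vartheta=1$ outside $B(0,2)$. Put $\chi=\vartheta'^2$ and $\chi_z=\chi((\cdot-z)/\ell)$.

Let $\omega_i$ be the state $\omega$ conditioned on $Y_{<i}$. It is the Gibbs state of the remaining particles, with the nuclei $Y_{<i}$ held fixed. Let $\omega_i'$ and $\omega_i''$ be its localizations by $\sqrt{1-\chi_{z_i}}$ and $\sqrt{\chi_{z_i}}$. Note that $\chi_{z_i}$ vanishes on the other balls $B_j$.

The state $\omega_i'$ has no nucleus in $B_i$. Among all such states, the smallest free energy exceeds that of $\omega_i$ by exactly $g_i(\emptyset)$. Using (4), and then (3) for $\omega_i''$, we find
$$g_i(\emptyset)\le\omega_i'(H)-\omega_i(H)+\omega_i''(\mathcal T)+C\ell^3 .$$
By the IMS formula, $\omega_i'(\mathcal T)+\omega_i''(\mathcal T)-\omega_i(\mathcal T)$ is at most $C$ times the mean number of electrons in $B(z_i,2\ell)$. Averaging over $Y_{<i}$ gives $\mathbb E\,g_i(\emptyset)\le G(z_i)$, where
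$$\begin{aligned}G(z)={}&C\ell^3\,\mathbf 1\big(\operatorname{dist}(z,\Omega_L)<2\ell\big)+C\,\omega\Big(\sum_a\mathbf 1(|x_a-z|<2\ell)\Big)\\&-\omega\Big(\sum_{a<a'}e_ae_{a'}\frac{\chi_z(x_a)+\chi_z(x_{a'})-\chi_z(x_a)\chi_z(x_{a'})}{|x_a-x_{a'}|}\Big).\end{aligned}$$

**Step 3. Sliding.** The function $G$ vanishes when $\operatorname{dist}(z,\Omega_L)\ge2\ell$. The average of $\sum_iG(z_i)$ over the translates of the grid is therefore $(4\ell)^{-3}\int G$. By (17),
$$\ell^{-3}\int G\le CL^3-\omega(\mathbb V[w]),\qquad w(x)=\frac{2\int\chi-h(x/\ell)}{|x|},\quad h=\chi*\chi .$$
Write $w=c_1|x|^{-1}+\ell^{-1}u(x/\ell)$, with $c_1=2\int\chi-h(0)$ and $u=(h(0)-h)/|x|$.

We have $-\Delta u=h''(|x|)/|x|$. This function is integrable and its Laplacian is a finite measure. Hence $|\widehat u(\xi)|\le C|\xi|^{-2}(1+|\xi|^2)^{-1}$. The Fourier transform of $(1-e^{-|x|})/|x|$ is a positive multiple of $|\xi|^{-2}(1+|\xi|^2)^{-1}$. So there is a constant $A$, independent of $\ell\ge1$, for which
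$$\widetilde w(x)=\ell^{-1}u(x/\ell)+A\,\frac{1-e^{-|x|}}{|x|}$$
is continuous and positive definite, with $\widetilde w(0)=A$. It follows that
$$\mathbb V[w]\ge(c_1-A)\,\mathbb V[|x|^{-1}]+A\,\mathbb V[e^{-|x|}|x|^{-1}]-\frac A2\sum_ae_a^2 .$$
By (2) and (17), $\omega(\mathbb V[w])\ge-CL^3$. Thus the average of $\sum_iG(z_i)$ is at most $CL^3$, and some translate does at least as well. ∎

### 3.2 Proof of Proposition 6: ionization

In this section $X$ is fixed, $H=H_X^\sigma$, $\rho=\rho_X$ and $r=b^{3/2}$. We write $\langle\cdot\rangle$ for expectations in $\omega_X$, and $\gamma$ for its one-body density matrix.

**Step 1. Moving one electron.** Let $0<\delta\le\min(1,s)$ and $s\le r$. Let $0\le\chi\le1$, with $\sqrt\chi$ Lipschitz. Assume that the $3s$-neighborhood $\Sigma$ of the support of $\chi$ lies in $B(z,10r)$. Put
$$\mathcal N_\chi=\sum_j\chi(x_j),\qquad T_\chi=\operatorname{tr}\big(\sqrt\chi(-\Delta)\sqrt\chi\,\gamma\big),\qquad w_s=|x|^{-1}-\nu_s*|x|^{-1}.$$
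Then $w_s\ge0$, and $w_s(x)\ge1/(2s)$ for $|x|\le s/2$. We claim that for every $t\in\mathbb R$,
$$\begin{aligned}&\frac14T_\chi+\frac t\beta\langle\mathcal N_\chi\rangle+\Big\langle\sum_{j\ne j'}\chi(x_j)w_s(x_j-x_{j'})\Big\rangle\\&\quad\le\int|\nabla\sqrt\chi|^2\rho+\frac C{\delta^2}\Big\langle\mathcal N_\chi\Big(1+\Big(\frac{\mathcal N(\Sigma)}{s^3}\Big)^{8/9}\Big)\Big\rangle+\frac{Ce^t}{s^3}\,\langle\mathcal N(\Sigma)\rangle\int\chi .\end{aligned}\tag{18}$$

Let $u_\delta$ be the normalized positive Dirichlet ground state of $B(0,\delta)$, and set
$$f_{y,\xi}(x)=\sqrt{\chi(x)}\,u_\delta(x-y)\,e^{i\xi\cdot x}.$$
Let $I_{y,\alpha}$ be the insertion operators of Lemma 9 in the appendix, with parameters $y,s,\delta$. We apply (5) to
$$A=I_{y,\alpha}\,a(f_{y,\xi}),$$
where $a(f)$ is the annihilation operator, with $t$ replaced by $t-\beta|\xi|^2/2$. Then we integrate with respect to $d\alpha\,dy\,d\xi/(2\pi)^3$.

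By Plancherel's theorem and the first identity in (23),
$$\int A^*A=\mathcal N_\chi,\qquad\int|\xi|^2\langle A^*A\rangle=T_\chi+\|\nabla u_\delta\|^2\langle\mathcal N_\chi\rangle .$$
We also have $AA^*\le\|f_{y,\xi}\|^2I_{y,\alpha}I_{y,\alpha}^*$ and $\int\|f_{y,\xi}\|^2dy=\int\chi$. By (23), the integrated right side of (5) is at least
$$t\langle\mathcal N_\chi\rangle-\frac\beta2T_\chi-\frac C{\delta^2}\langle\mathcal N_\chi\rangle-\frac{Ce^t}{s^3}\langle\mathcal N(\Sigma)\rangle\int\chi.\tag{19}$$

For the left side we write, with $f=f_{y,\xi}$,
$$\int A^*[H,A]\,d\alpha=a^*(f)[H,a(f)]+a^*(f)\Big(\int I_{y,\alpha}^*HI_{y,\alpha}\,d\alpha-H\Big)a(f).$$
The first term describes the removal. By the IMS formula, its integrated expectation is
$$-T_\chi+\int|\nabla\sqrt\chi|^2\rho+\Big\langle\sum_j\chi(x_j)\Big(\mu_e+V_\sigma(x_j)+\sum_{R\in X}\frac Z{|x_j-R|}-\sum_{j'\ne j}\frac1{|x_j-x_{j'}|}\Big)\Big\rangle .$$

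The second term describes the reinsertion, and we bound it by (24). After integration in $\xi$, the point $y$ is distributed around the removed electron $x_j$ with the radial density $u_\delta^2$. By Newton's theorem, every nucleus with $|R-x_j|>3s$ contributes exactly $-Z/|x_j-R|$, which cancels its contribution above. Each other electron contributes at most $(\nu_s*|x|^{-1})(x_j-x_{j'})$. Therefore
$$\begin{aligned}\int\langle A^*[H,A]\rangle\le{}&-T_\chi+\int|\nabla\sqrt\chi|^2\rho-\Big\langle\sum_{j\ne j'}\chi(x_j)w_s(x_j-x_{j'})\Big\rangle\\&+\int\chi\rho\sum_{R\in X,\ |R-x|\le3s}\frac Z{|x-R|}\,dx+\frac C{\delta^2}\Big\langle\mathcal N_\chi\Big(1+\Big(\frac{\mathcal N(\Sigma)}{s^3}\Big)^{8/9}\Big)\Big\rangle .\end{aligned}$$

In the remaining sum over nuclei, those other than the nearest one contribute at most $Cr^2/b^3=C$. Since the nuclei in $B(z,10r)$ are at mutual distance at least one, the potential of the nearest one is bounded by $-\Delta/4+C$ as a quadratic form. This term is thus at most $T_\chi/4+C\langle\mathcal N_\chi\rangle$. Comparison with (19) gives (18).

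**Step 2. The number of electrons.** For $k\ge0$ let
$$r_k=10r-5r2^{-k},\qquad\mathcal N_k=\mathcal N(B(z,r_k)).$$
We use (18) with $t=0$, $\delta=2^{-k-2}$ and $s=2^{-k-2}r$. We take $\chi$ equal to one on $B(z,r_k)$ and supported in $B(z,r_k+s)$, with $|\nabla\sqrt\chi|\le C/s$. Then $\mathcal N(\Sigma)\le\mathcal N_{k+1}$.

Partition $B(z,r_k)$ into at most $C8^k$ sets of diameter at most $s/2$. By Cauchy–Schwarz, the sum containing $w_s$ is at least $(c8^{-k}\mathcal N_k^2-\mathcal N_k)/(2s)$. Hence
$$\langle\mathcal N_k^2\rangle\le C^{k+1}r\,\Big(\langle\mathcal N_{k+1}\rangle+r^{-8/3}\langle\mathcal N_{k+1}^{17/9}\rangle\Big).$$
By Hölder's inequality, the numbers $m_k=1+r^{-2}\langle\mathcal N_k^2\rangle$ satisfy $m_k\le C^{k+1}m_{k+1}^{17/18}$. They form a bounded sequence, because $\langle\mathcal N^2\rangle<\infty$. Iterating gives $\log m_0\le\sum_k(k+1)(17/18)^k\log C$, that is,
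$$\big\langle\mathcal N(B(z,5r))^2\big\rangle\le Cr^2.\tag{20}$$

**Step 3. Proof of (11).** We use (18) with $s=r$, $\delta=1$ and
$$\chi(x)=(1+|x-z|^2)^{-1/2}\,\zeta\big((x-z)/b\big)^2 .$$
Here $0\le\zeta\le1$ is smooth, equals one on $B(0,1)$ and is supported in $B(0,2)$. Then
$$\Sigma\subset B(z,5r),\qquad\int\chi\le Cb^2,\qquad|\nabla\sqrt\chi|^2\le\chi+Cb^{-3}\mathbf 1_{B(z,2b)} .$$
Using $v^{8/9}\le1+v$ and (20), we find
$$\frac14T_\chi+\frac t\beta\langle\mathcal N_\chi\rangle\le C_2\langle\mathcal N_\chi\rangle+C\Big(\frac r{b^3}+\frac1r+e^t\frac{b^2}{r^2}\Big),$$
with $C_2$ independent of $t$. The choice $t=\beta(C_2+1)$ gives $T_\chi+\langle\mathcal N_\chi\rangle\le C/b$. Since $|x-z|^{-1}\le-\Delta+1$,
$$\int_{B(z,b)}\frac\rho{|x-z|}\le\int\chi\rho\Big(1+\frac1{|x-z|}\Big)\le T_\chi+2\langle\mathcal N_\chi\rangle\le\frac Cb .$$

**Step 4. Proof of (12).** Apply (5) with $t=0$ to $A=I_{z,\alpha}$, with $s=\delta=1/2$, and integrate over $\alpha$. By (11), $\langle\mathcal N(B(z,1))\rangle\le C$. Lemma 9 then gives
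$$C+V_\rho(z)-\sum_{R\in X}\frac Z{|z-R|}\ge-C .$$
As $V_\sigma$ is bounded, this is (12). ∎

### 3.3 Proof of Proposition 7: a random walk in the cavity

We fix $Y_{<i}$, drop the index $i$, and place the center of the ball at the origin.

**Step 1. The walk.** Let $c_0>0$ be a small absolute constant and $K=\lfloor c_0b^{10}\rfloor$. Let $x_0=0,x_1,\dots,x_K$ be a random walk with steps of law $\nu_b$, stopped when it leaves $B(0,\ell/4)$. Then $|x_k|\le\ell/3$.

Call a time $k\ge1$ *fresh* if the walk was not stopped before this step and $|x_k-x_j|\ge c_0b$ for all $j<k$. Let $Y^k$ be the set of the points $x_j$ with $j\le k$ fresh. These points are at mutual distance at least $c_0b$.

By Doob's inequality, the walk is stopped with probability at most $16Kb^2/\ell^2\le16c_0$. The sum of $j$ steps has a density bounded by $Cb^{-3}j^{-3/2}$. Hence $x_k$ is within $c_0b$ of an earlier point, without the walk being stopped, with probability at most $Cc_0^3$. We fix $c_0$ so that every time is fresh with probability at least $1/2$.

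Writing $\mathbf E$ for the expectation over the walk, we define $\kappa$ by
$$\int\varphi\,d\kappa=\frac1{\mathbf E|Y^K|}\sum_{k=1}^K\mathbf E\big[\varphi(Y^{k-1},x_k)\,\mathbf 1(k\text{ fresh})\big].$$
Note that $\mathbf E|Y^K|\ge K/2$.

The set $Y^k$ is one of $2^K$ subfamilies of the unstopped walk. Each subfamily has a joint density bounded by one. So the density of $Y^k$ with respect to $dY$ is at most $2^KK!$, and $\kappa^\pm\le2^{K+1}K!\le e^{\ell^4}$.

Assume now that $g(\emptyset)\le\ell^4$. If $X\cap B(0,\ell)=Y^k$, Proposition 6 applies at every point of $B(0,2\ell/3)$. By (12), $\phi(\emptyset,0)\le C$, and $\phi(Y^{k-1},x_k)\le C$ at fresh times. Thus (14) gives
$$g(Y^k)\le\ell^4+CK\le C\ell^4.\tag{21}$$
This proves the first inequality in (15).

**Step 2. The defects lower the potential.** Let $|x|\le\ell/3$ and $0<s\le\ell/4$. The potential of the nuclei is superharmonic, and a possible nucleus at $x$ contributes $3Z/(2s)$ to the average over $B(x,s)$. Therefore
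$$(\nu_s*U_X)(x)\le U_X(x)+\frac{3Z}{2s}+\int_{B(x,s)}\frac{\rho_X(y)}{|y-x|}\,dy+\frac{Cs^2}{L^2}.\tag{22}$$
For $s=b$, the last three terms are at most $C/b$ by (11).

Put $\psi_k=\phi(Y^k,x_k)$. Let $d_k=\mathfrak d(Y^{k-1},x_k)$ if $k$ is fresh, and $d_k=0$ otherwise. Then $\psi_k=\phi(Y^{k-1},x_k)-d_k$, and (22) gives
$$\mathbf E\,\psi_k\le\mathbf E\,\psi_{k-1}+\frac Cb-\mathbf E\,d_k .$$
Since $\psi_0\le C$, summing over $k$ yields
$$\sum_{k=1}^K\mathbf E\,d_k\le Cb^9-\mathbf E\,\psi_K .$$

**Step 3. The potential cannot be too low.** Let $Y'$ consist of $m=b^{15}$ independent points, uniform in $B(x_K,\ell/4)$.

By (11), every ball of radius $b$ centered in $B(0,2\ell/3)$ contains at most $C$ electrons on average. So for $s=\ell/4$, the last three terms in (22) are at most $C\ell^2/b^3=Cb^9$. Now (13) and (21) give
$$\mathbf E\,g(Y^K\cup Y')\le C\ell^4+m\big(\mathbf E\,\psi_K+Cb^9\big)+\frac{Cm^2}\ell .$$

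As in Step 1, the density $f$ of $Y^K\cup Y'$ is at most $2^K(K+m)!$. Since $p$ is a probability density, $\int f\log(f/p)\ge0$. Hence
$$\beta\,\mathbf E\,g(Y^K\cup Y')\ge-\log\|f\|_\infty\ge-Cm\log m .$$
As $\ell^4/m=m/\ell=b^9$, we conclude that $-\mathbf E\,\psi_K\le Cb^9$.

By Step 2, $\int\mathfrak d\,d\kappa\le Cb^9/K\le C/b$. This is the second inequality in (15). ∎

### 3.4 Proof of Lemma 8: the residual Coulomb energy

Let $q_i=Z\epsilon_i\,\nu_{\ell/2}(\cdot-y_i)$. This function is supported in $B_i$. By Newton's theorem and $\|\tau\|_\infty\le CL^{-2}$,
$$\mathcal Q\le D\Big(\tau+\sum_iq_i\Big)+\frac{C\ell^2}{L^2}\sum_i|\epsilon_i| .$$
Since $\mathbb E|\epsilon_i|=\mathbb E|t_i|$, the last term has expectation at most $C\ell^2/L$.

Let $\bar q_i$ be the expectation of $q_i$ given $Y_{<i}$ and the modifications made in the earlier balls. It is supported in $Q_i$, is bounded by $CL^{-2}$, and has integral $Zt_i$. Let $\mathcal B$ be the union of the cubes that are not good. We split
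$$\tau+\sum_iq_i=\sum_i(q_i-\bar q_i)+\sum_{i\text{ good}}(\tau\mathbf 1_{Q_i}+\bar q_i)+\tau\mathbf 1_{\mathcal B}.$$
As $D$ is a positive quadratic form, it is enough to bound it on each of the three terms.

The first term is a sum of martingale differences. Therefore
$$\mathbb E\,D\Big(\sum_i(q_i-\bar q_i)\Big)\le\sum_i\mathbb E\,D(q_i)\le\frac C\ell\sum_i\mathbb E|t_i|\le\frac{CL}\ell .$$

The second term has integral zero on each cube. By Poincaré's inequality on the cubes, its Coulomb energy is at most $C\ell^2$ times its squared $L^2$ norm, hence at most $C\ell^2/L$.

For the third term, the Hardy–Littlewood–Sobolev inequality and $|\mathcal B|\le CL^3$ give
$$D(\tau\mathbf 1_{\mathcal B})\le CL^{-4}|\mathcal B|^{5/3}\le CL^{-2}|\mathcal B| .$$
By (10), $\mathbb E|\mathcal B|\le CL^3/\ell$. This ends the proof. ∎

## Appendix A. Adding a fermion without exchange

In Section 3.2 the potential of the distant charges is not controlled, so it has to cancel exactly. A plain creation operator does not achieve this, because the Pauli principle destroys the isotropy of the insertion. We let the new electron perform an isotropic random walk until it finds an empty ball. This is a discrete form of balayage, and it preserves the mean of every harmonic function.

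**Lemma 9 (Insertion).** *Let $H=H_X^\sigma$, let $0<\delta\le\min(1,s)$, and assume that $B(y,2s)\subset\Omega_L$. Put $M=s^{-3}\mathcal N(B(y,2s))$. There is a measurable family of contractions $I_{y,\alpha}$ which add one electron and preserve the form domain, such that*
$$\int I_{y,\alpha}^*I_{y,\alpha}\,d\alpha=1,\qquad\int I_{y,\alpha}I_{y,\alpha}^*\,d\alpha\le CM,\tag{23}$$
$$\int I_{y,\alpha}^*HI_{y,\alpha}\,d\alpha\le H+\frac C{\delta^2}\big(1+M^{8/9}\big)+\sum_j(\nu_s*|x|^{-1})(y-x_j)-\sum_{R\in X\setminus B(y,2s)}\frac Z{|y-R|}.\tag{24}$$

*Proof.* **Construction.** Let $y_1$ be uniform in $B(y,s)$. For $n\ge2$, let $y_n$ be uniform in $B(y_{n-1},2^{-n}\delta)$. Write $\mathbf E$ for the expectation over this path, and put $\delta_n=2^{-4n}\delta$.

For electron positions $\mathbf x=(x_1,\dots,x_N)$, define
$$\theta_n(\mathbf x)=\frac\pi2\min\Big\{1,\Big(2-\frac{\min_j|x_j-y_n|}{\delta_n}\Big)_+\Big\},$$
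$$S_0=1,\qquad S_n=S_{n-1}\sin\theta_n,\qquad J_n=S_{n-1}\cos\theta_n .$$
These are symmetric Lipschitz functions, and $|\nabla_{\mathbf x}\theta_n|\le C/\delta_n$. The function $J_n$ vanishes if $B(y_n,\delta_n)$ contains an electron. The function $S_n$ vanishes if $B(y_n,2\delta_n)$ contains none.

Let $u_n$ be the normalized positive Dirichlet ground state of $B(y_n,\delta_n)$. The label $\alpha$ consists of $n\ge1$ and the path, with $\int d\alpha=\mathbf E\sum_n$. We set
$$I_{y,\alpha}=a^*(u_n)\,J_n .$$

**Stopping.** All the balls $B(y_n,2\delta_n)$ lie in $B(y_1,5\delta/8)$, and $B(y_1,\delta)\subset B(y,2s)$. Let $P$ be the number of electrons in $B(y_1,\delta)$, so that $\mathbf E\,P\le M$. For $k\ge2$, given the earlier points, $\sin\theta_k\ne0$ has probability at most $8P2^{-9k}$. Hence
$$\mathbf E[S_n^2\mid y_1]\le\prod_{k=2}^n\min\{1,8P2^{-9k}\}.\tag{25}$$
This tends to zero, so $\mathbf E\sum_nJ_n^2=1$.

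Let $n_0$ be the first integer with $2^{9n_0}\ge8P$. For $n\le n_0+2$ we bound the product by one, and beyond this it decays like a Gaussian in $n-n_0$. With Jensen's inequality, we obtain
$$\mathbf E\sum_n\delta_n^{-2}S_{n-1}^2\le C\delta^{-2}\,\mathbf E\big(1+P^{8/9}\big)\le C\delta^{-2}\big(1+M^{8/9}\big).\tag{26}$$

**Proof of (23).** Since $a(u_n)J_n=0$, we have $I_{y,\alpha}^*I_{y,\alpha}=J_n^2$. This gives the first identity. Next,
$$I_{y,\alpha}I_{y,\alpha}^*\le a^*(u_n)a(u_n)\le\mathcal N(B(y_n,\delta_n)).$$
The density of $y_n$ is at most $|B(0,s)|^{-1}$. So the mean of the right side is at most $\delta_n^3M$, which is summable in $n$.

**Proof of (24).** Let $\Psi$ be an $N$-electron function in the form domain. The $N+1$ terms in the antisymmetrization of $u_n\otimes J_n\Psi$ have disjoint supports. The energy of $I_{y,\alpha}\Psi$ is therefore that of $u_n\otimes J_n\Psi$, with no exchange term.

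We have $|\nabla J_n|^2+|\nabla S_n|^2=|\nabla S_{n-1}|^2+S_{n-1}^2|\nabla\theta_n|^2$. Thus
$$\sum_n|\nabla J_n|^2\le C\sum_n\delta_n^{-2}S_{n-1}^2 .$$
The kinetic energy $\sum_nJ_n^2\|\nabla u_n\|^2$ of the new electron obeys the same bound. By the IMS formula and (26), these two contributions are covered by the second term on the right of (24). So are $\mu_e$ and $V_\sigma$.

It remains to estimate the Coulomb energy of the new electron. For fixed $\mathbf x$, its position $y^*$ has law $\mathbf E\sum_nJ_n^2u_n^2$. This is the law obtained by stopping the walk $(y_n)_{n\ge1}$ at time $n$ with conditional probability $\cos^2\theta_n$, and then making one more step with the radial law of $u_n^2$.

All steps are isotropic and $1/|\cdot-x_j|$ is positive and superharmonic. By optional stopping, the mean of $1/|y^*-x_j|$ is at most that of $1/|y_1-x_j|$, which is $(\nu_s*|x|^{-1})(y-x_j)$.

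For a nucleus $R$ outside $B(y,2s)$, the function $1/|\cdot-R|$ is bounded and harmonic on the range of the walk. The mean of $1/|y^*-R|$ is then exactly $1/|y-R|$. The other nuclei give negative terms, which we drop. ∎
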